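\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bs}{\boldsymbol}
\newcommand{\Leb}{\mathsf{L}}
\newcommand{\Har}{\mathsf{H}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title[Product Hardy spaces and a random walk]{Characterisations of product Hardy spaces on stratified groups by means of a random walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cowling, Fan, Li and Yan characterised the Hardy space $\Har^1$ on a product of two stratified groups by Riesz transforms and by maximal functions.
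We give a short proof of these theorems, for any number of factors.
A random walk whose steps double in size turns the convolutions with dilates of one bump function into a martingale, and a randomisation lemma identifies its square function norm with the Hardy space norm.
We use no atoms, covering lemmas, dyadic cubes, wavelets or harmonic functions, and the only results about Hardy spaces that enter the proof are one-parameter ones.
\end{abstract}

\maketitle

\section{Introduction and statement of main results}

Since the work of C.~Fefferman and E.~M.~Stein \cite{FeS}, the Euclidean Hardy space $\Har^1$ has had three interchangeable descriptions: by square functions, by maximal functions, and by Riesz transforms.
On a stratified group, the first two are due to G.~B.~Folland and Stein \cite{FoSt}, and the third to M.~Christ and D.~Geller \cite{CG}.

On a product, each factor has its own dilations, and the stopping time arguments that link maximal functions to square functions break down.
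R.~F.~Gundy and Stein \cite{GS} overcame this on the bidisc, J.~Brossard \cite{Br} did so for regular two-parameter martingales, and K.~G.~Merryfield \cite{KM} found a quadratic inequality that can be applied in one variable after another.
The square function theory was later extended to products of spaces of homogeneous type; see \cite{HLL}.
M.~G.~Cowling, Z.~Fan, J.~Li and L.~Yan \cite{CFLY}, building on \cite{CCLLO}, supplied the other two descriptions for a product of two stratified groups.

Our purpose is to give a simpler proof of their theorems.
We work on a product $\bs G=G_1\times\dots\times G_n$ of stratified groups; their case is $n=2$.
The notation is explained in Sections 2 and 3.

\begin{theorem}\label{thm:Riesz}
A function $f\in\Leb^1(\bs G)$ lies in $\Har^1(\bs G)$ exactly when all its multiple Riesz transforms $\mathcal R_{\bs j}f$ are integrable, and then
\[
\|f\|_{\Har^1(\bs G)}\eqsim\sum_{\bs j}\|\mathcal R_{\bs j}f\|_{1}.
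\]
\end{theorem}

\begin{theorem}\label{thm:max}
Let $\psi=\psi^{[1]}\otimes\dots\otimes\psi^{[n]}$, where each $\psi^{[i]}$ is a molecule on $G_i$ with nonzero integral, and let $\beta\geq0$.
A function $f\in\Leb^1(\bs G)$ lies in $\Har^1(\bs G)$ exactly when its maximal function $\mathcal N_{\psi,\beta}f$ of aperture $\beta$ is integrable, and then
\[
\|f\|_{\Har^1(\bs G)}\eqsim\|\mathcal N_{\psi,\beta}f\|_{1}.
\]
\end{theorem}

Theorem \ref{thm:max} is the harder of the two.
The proof in \cite{CFLY} uses atoms and Journ\'e's covering lemma in one direction, integration by parts for Poisson integrals in the other, and a discrete product reproducing formula to change the kernel.
The Poisson integral method was developed further in \cite{Li,LLSY}, and J.~Chen \cite{Chen} treated the first direction on Euclidean products by a local $\Leb^2$ estimate.

The work closest to ours is that of J.~Li, C.-W.~Liang, B.~D.~Wick and L.~Wu \cite{LLWW}, on finite products of spaces of homogeneous type.
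They realise the averages formed from the Auscher--Hyt\"onen splines as a martingale on an auxiliary space, and apply G.~Rey's martingale form of Merryfield's inequality \cite{Rey}.
They then compare the martingale differences with an area integral, and that area integral with a wavelet square function.
Their maximal functions are made from splines, so a change of kernel would still be needed to reach Theorem \ref{thm:max}.

We use the same two martingale estimates as \cite{LLWW}; we prove them in full, but claim no novelty for them.
The simplification comes from three changes to the rest of the argument.
\begin{enumerate}
\item[(a)] A random walk on the group replaces the dyadic cubes and splines. Its martingale consists of values of ordinary convolutions with a test function.
\item[(b)] We never estimate the martingale square function against the area integral. On each factor, both are equivalent in $\Leb^1$ norm to a maximal function, and an equivalence between square functions passes to products by Khinchin's inequality. This is the device used for Riesz transforms in \cite{CCLLO,CFLY}, so one lemma now serves both theorems.
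\item[(c)] The kernel is changed by a pointwise inequality on a single group, which follows from a geometrically convergent series.
\end{enumerate}
From the theory of Hardy spaces we use only the one-parameter results of Folland--Stein and Christ--Geller, stated as Theorem \ref{thm:one} below.

Section 2 fixes notation, and Section 3 recalls the Hardy spaces.
Section 4 contains the randomisation lemma and the proof of Theorem \ref{thm:Riesz}, and Section 5 the proof of Theorem \ref{thm:max}.

The symbols $\lesssim$ and $\eqsim$ hide positive constants that may depend on the groups, kernels and apertures, but not on $f$.
Both sides of an inequality may be infinite.
The $\Leb^p$ norm is $\|\cdot\|_p$, the measure of a set $E$ is $|E|$, and its indicator function is $\chi_E$.

\section{Preliminaries}

\subsection{Stratified groups}
Let $G$ be a stratified group of step $\nu$, with identity $o$, dilations $\delta_t$ and homogeneous dimension $Q$.
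Fix a symmetric subadditive homogeneous norm $\rho$ (see \cite{HS}), and write $B(g,r)$ for the balls of the metric $\rho(g,h):=\rho(g^{-1}h)$.
Our conventions are
\[
f_t=t^{-Q}f\circ\delta_{1/t},
\qquad
f*f'(g)=\int_Gf(h)f'(h^{-1}g)\dd h=\int_Gf(gh^{-1})f'(h)\dd h .
\]
The Hardy--Littlewood maximal operator is $\mathcal M$.

Let $\mathcal X_1,\dots,\mathcal X_d$ be a left-invariant basis of the first layer of the Lie algebra, and $\mathcal L=-\sum_j\mathcal X_j^2$.
The convolution kernels $p$ and $q$ of $\mathrm e^{-\mathcal L}$ and $\mathcal L\mathrm e^{-\mathcal L}$ are Schwartz functions, and $p$ has integral $1$.
The Riesz transforms are $\mathcal R_0=\mathcal I$ and $\mathcal R_j=\mathcal X_j\mathcal L^{-1/2}$, where $1\leq j\leq d$.
They are bounded on $\Leb^2(G)$, and away from $o$ their kernels are smooth and homogeneous of degree $-Q$.

\subsection{Molecules}\label{ssec:mol}
We call $\psi:G\to\mathbb C$ a \emph{molecule} if, for some $\eta>0$,
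\begin{equation}\label{eq:mol}
|\psi(g)|\lesssim(1+\rho(g))^{-Q-\eta},
\qquad
|\psi(gh)-\psi(g)|\lesssim\rho(h)^\eta(1+\rho(g))^{-Q-\eta}
\end{equation}
whenever $\rho(h)\leq1$.
This covers Schwartz functions and all the kernels allowed in \cite{CFLY}.

We shall need smoothness on the other side.
For $\varepsilon>0$, put $w=(1+\rho)^{-Q-\varepsilon}$, and let $\mathsf F$ be the set of functions $\zeta$ such that
\[
|\zeta(g)|\leq w(g),\qquad|\zeta(hg)-\zeta(g)|\leq\rho(h)^\varepsilon w(g)
\qquad\text{whenever }\rho(h)\leq1 .
\]

\begin{lemma}\label{lem:left}
A molecule is a multiple of an element of $\mathsf F$, provided that $\varepsilon$ is small enough.
\end{lemma}

\begin{proof}
Suppose that $\rho(h)\leq1$, and put $h'=g^{-1}hg$.
In exponential coordinates, conjugation is linear, and $|x|\lesssim\rho(x)\lesssim|x|^{1/\nu}$ on bounded sets.
Hence $\rho(h')\lesssim\rho(h)^{1/\nu}$ if $\rho(g)\leq1$.
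Dilating by $(1+\rho(g))^{-1}$, we get $\rho(h')\lesssim(1+\rho(g))\rho(h)^{1/\nu}$ for all $g$.
Now $hg=gh'$.
Using the second condition in \eqref{eq:mol} if $\rho(h')\leq1$, and the first otherwise, we find that
\[
|\psi(hg)-\psi(g)|\lesssim\rho(h')^{\eta/2}(1+\rho(g))^{-Q-\eta}
\lesssim\rho(h)^{\eta/(2\nu)}(1+\rho(g))^{-Q-\eta/2}.
\]
So any $\varepsilon\leq\eta/(2\nu)$ will do.
\end{proof}

We also note that
\begin{equation}\label{eq:ww}
w_s*w\lesssim w\qquad\forall s\in(0,1].
\end{equation}
Indeed, $w(h^{-1}g)\lesssim w(g)$ if $\rho(h)\leq(1+\rho(g))/2$, and $w_s(h)\lesssim w(g)$ for all other $h$.

\subsection{Products of stratified groups}
Bold symbols denote $n$-tuples, and operations and inequalities on tuples are coordinatewise.
Objects attached to $G_i$ carry an index $i$ or $[i]$, and operators on $G_i$ act on functions on $\bs G$ in the $i$th variable.
Thus $\mathcal R_{\bs j}=\mathcal R^{[1]}_{j_1}\otimes\dots\otimes\mathcal R^{[n]}_{j_n}$, where $0\leq j_i\leq d_i$.

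A \emph{product molecule} is a tensor product $\psi$ of molecules $\psi^{[i]}$, and $\psi_{\bs t}$ is the tensor product of the $\psi^{[i]}_{t_i}$.
For $f\in\Leb^1(\bs G)+\Leb^\infty(\bs G)$ and $\beta\geq0$, set
\begin{align*}
\mathcal N_{\psi,\beta}f(\bs g)&=\sup\bigl\{|f*\psi_{\bs t}(\bs g\bs h)|:\bs t\in\mathbb R_+^n,\ \rho_i(h_i)\leq\beta t_i\text{ for all }i\bigr\},\\
\mathcal D_\psi f(\bs g)&=\sup\bigl\{|f*\psi_{2^{\bs k}}(\bs g)|:\bs k\in\mathbb Z^n\bigr\}.
\end{align*}
These are suprema of continuous functions, so are measurable, and $\mathcal D_\psi f\leq\mathcal N_{\psi,\beta}f$.

\section{The known Hardy spaces}

\subsection{The area function}\label{ssec:area}
On a single group, equip the cone $\Gamma=\{(h,t):\rho(h)\leq t\}$ with the measure $t^{-Q-1}\dd h\dd t$, and put
\[
Uf(g;h,t)=f*q_t(gh).
\]
By the spectral theorem, $U$ is bounded from $\Leb^2(G)$ to $\Leb^2(G\times\Gamma)$.
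On the product, put $\bs Uf(\bs g;\bs h,\bs t)=f*q_{\bs t}(\bs g\bs h)$, so that $\bs U=U_1\otimes\dots\otimes U_n$.
The area function is
\[
\mathcal Sf(\bs g)=\|\bs Uf(\bs g;\cdot)\|_{\Leb^2(\bs\Gamma)}.
\]

\begin{definition}
The space $\Har^1(\bs G)$ consists of the $f\in\Leb^1(\bs G)$ for which the norm $\|f\|_{\Har^1(\bs G)}:=\|\mathcal Sf\|_1$ is finite.
\end{definition}

This is one of the equivalent definitions listed in \cite[Section 3.2]{CFLY}.
We make no use of the others.

\subsection{The one-parameter theory}
The first equivalence below is in \cite[Chapters 4 and 7]{FoSt}, and the second is due to Christ and Geller \cite{CG}.

\begin{theorem}\label{thm:one}
On a single stratified group $G$,
\[
\|\mathcal Sf\|_1\eqsim\|\mathcal N_{p,1}f\|_1\eqsim\sum_{j=0}^d\|\mathcal R_jf\|_1
\qquad\forall f\in\Leb^2(G).
\]
\end{theorem}

\subsection{Mollification}
Let $\kappa_m$ be the indicator function of $\prod_iB_i(o,1/m)$, normalised to have integral $1$, and write $f^m=\kappa_m*f$.

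\begin{lemma}\label{lem:moll}
If $f\in\Leb^1(\bs G)+\Leb^2(\bs G)$, then $f^m\in\Leb^2(\bs G)\cap\Leb^\infty(\bs G)$, and $\|\mathcal Af^m\|_1\to\|\mathcal Af\|_1$ when $\mathcal A$ is $\mathcal S$, $\mathcal N_{\psi,\beta}$ or $\mathcal D_\psi$.
\end{lemma}

\begin{proof}
The first assertion follows from Young's inequality.
Since $\mathcal A$ commutes with left translations, $\mathcal Af^m\leq\kappa_m*\mathcal Af$ by Minkowski's inequality, so $\|\mathcal Af^m\|_1\leq\|\mathcal Af\|_1$.
Further, $f^m*\zeta_{\bs t}\to f*\zeta_{\bs t}$ pointwise for every product molecule $\zeta$.
Hence $\mathcal Af\leq\liminf_m\mathcal Af^m$, and Fatou's lemma completes the proof.
\end{proof}

\section{The singular integral characterisation}

\subsection{A randomisation lemma}
All measure spaces here are $\sigma$-finite, with separable $\Leb^2$ spaces.
Given bounded linear operators $T:\Leb^2(G)\to\Leb^2(X\times Y)$ and $T':\Leb^2(G)\to\Leb^2(X'\times Y')$, we write $T\preceq T'$ if
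\[
\|Tf\|_{\Leb^1(X;\Leb^2(Y))}\lesssim\|T'f\|_{\Leb^1(X';\Leb^2(Y'))}
\qquad\forall f\in\Leb^2(G),
\]
and $T\approx T'$ if also $T'\preceq T$.
For a tensor product, $X$ and $Y$ are the products of the spaces $X_i$ and of the spaces $Y_i$.
The next lemma is a form of the Marcinkiewicz--Zygmund extension principle, and abstracts the argument of \cite[Section 4]{CFLY}.

\begin{lemma}\label{lem:tensor}
If $T_i\preceq T_i'$ for each $i$, then $T_1\otimes\dots\otimes T_n\preceq T_1'\otimes\dots\otimes T_n'$.
\end{lemma}

\begin{proof}
Suppose that $T\preceq T'$ and $F\in\Leb^2(G\times Z)$.
Write $F=\sum_mf_m\otimes e_m$, where $(e_m)$ is an orthonormal basis of $\Leb^2(Z)$, and take independent random signs $\sigma_m$.
Almost surely, $\sum_m\sigma_mf_m\in\Leb^2(G)$.
Khinchin's inequality in a Hilbert space states that $\mathbb E\|\sum_m\sigma_mu_m\|\eqsim(\sum_m\|u_m\|^2)^{1/2}$.
With Fubini's theorem, it gives
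\[
\|(T\otimes\mathcal I)F\|_{\Leb^1(X;\Leb^2(Y\times Z))}
\eqsim\mathbb E\Bigl\|T\sum_m\sigma_mf_m\Bigr\|_{\Leb^1(X;\Leb^2(Y))},
\]
and likewise for $T'$.
Therefore
\[
\|(T\otimes\mathcal I)F\|_{\Leb^1(X;\Leb^2(Y\times Z))}\lesssim\|(T'\otimes\mathcal I)F\|_{\Leb^1(X';\Leb^2(Y'\times Z))}.
\]
We use this to replace $T_i$ by $T_i'$, one factor at a time.
At each step, we freeze the $X$ variables of the other factors, take $Z$ to be the product of their $Y$ spaces, apply the last inequality, and integrate over the frozen variables.
\end{proof}

\subsection{Proof of Theorem \ref{thm:Riesz}}
Regard $f\mapsto(\mathcal R^{[i]}_jf)_j$ as an operator $R_i$ from $\Leb^2(G_i)$ to $\Leb^2(G_i\times\{0,\dots,d_i\})$.
Theorem \ref{thm:one} says that $R_i\approx U_i$, so by Lemma \ref{lem:tensor},
\begin{equation}\label{eq:RieszL2}
\|\mathcal Sf\|_1\eqsim\sum_{\bs j}\|\mathcal R_{\bs j}f\|_1\qquad\forall f\in\Leb^2(\bs G).
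\end{equation}

Now take $f\in\Leb^1(\bs G)$.
Each Riesz kernel is a compactly supported distribution plus a bounded function, so $\mathcal R_{\bs j}$ maps $\Leb^1(\bs G)$ continuously to distributions, and $\mathcal R_{\bs j}f^m=\kappa_m*\mathcal R_{\bs j}f$.
If all $\mathcal R_{\bs j}f$ are integrable, we apply \eqref{eq:RieszL2} to $f^m$ and pass to the limit by Lemma \ref{lem:moll}; thus \eqref{eq:RieszL2} holds for $f$.
Conversely, if $\mathcal Sf$ is integrable, then $\bs Uf^m=\kappa_m*\bs Uf$ converges to $\bs Uf$ in $\Leb^1(\bs G;\Leb^2(\bs\Gamma))$.
By \eqref{eq:RieszL2}, the sequence $\mathcal R_{\bs j}f^m$ is Cauchy in $\Leb^1(\bs G)$, and its limit must be $\mathcal R_{\bs j}f$.
\qed

\begin{remark}
The proof is unchanged if the Riesz transforms on $G_i$ are replaced by any finite family of homogeneous singular integral operators that characterises $\Har^1(G_i)$.
This is the more general statement in \cite[Section 4]{CFLY}.
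\end{remark}

\section{Maximal function characterisation}

\subsection{A random walk}
Start with a single group $G$, and fix a probability density $b\in C_c^\infty(B(o,1))$.
On a probability space $(\Omega,\mathbb P)$, which we take to be a product, let $\xi_k$, where $k\in\mathbb Z$, be independent coordinates such that $\xi_k$ lies in $B(o,2^k)$ and has density $b_{2^k}$.
Define
\[
y_k=\lim_{j\to-\infty}\xi_j\xi_{j+1}\cdots\xi_{k-1}.
\]
The partial products are Cauchy for the right-invariant metric $\rho(gh^{-1})$, so the limit exists; moreover
\[
\rho(y_k)\leq2^k\qquad\text{and}\qquad y_{k+1}=y_k\xi_k .
\]
Since $y_0=y_{-1}\xi_{-1}$, the law of $y_0$ is the convolution of a compactly supported probability measure with $b_{1/2}$.
It therefore has a density $\varphi\in C_c^\infty(G)$, supported where $\rho\leq1$.
By scaling, $y_k$ has density $\varphi_{2^k}$.

Give $X=G\times\Omega$ the measure $\mathrm dg\dd\mathbb P$, and view functions on $G$ as functions on $X$.
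Let $\mathscr F_k$ be the $\sigma$-algebra generated by $gy_k$ and the $\xi_j$ with $j\geq k$.
Then $\mathscr F_{k+1}\subseteq\mathscr F_k$.
The substitution $z=gy_k$ preserves the measure on $X$.
So $\mathscr F_k$ is $\sigma$-finite, and the associated conditional expectation $\E_k$ acts by fixing $z$ and integrating out the $\xi_j$ with $j<k$.
As $g=zy_k^{-1}$, we see that $\E_kf(g,\omega)=f*\varphi_{2^k}(gy_k)$ for functions $f$ on $G$.
The differences $\Delta_k=\E_k-\E_{k+1}$ are mutually orthogonal projections on $\Leb^2(X)$.

For the product $\bs G$, we take $\bs X=X_1\times\dots\times X_n$ and form the tensor products $\E_{\bs k}$, $\Delta_{\bs k}$ and $\varphi$.
Then
\begin{equation}\label{eq:walk}
\E_{\bs k}f(\bs g,\bs\omega)=f*\varphi_{2^{\bs k}}(\bs g\bs y_{\bs k}).
\end{equation}
Set $\Phi=\varphi*\check\varphi$, where $\check\varphi(\bs g)=\varphi(\bs g^{-1})$.
Both $\varphi$ and $\Phi$ are product molecules of integral $1$, and averaging \eqref{eq:walk} gives
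\begin{equation}\label{eq:average}
\int_{\bs\Omega}\E_{\bs k}f(\bs g,\bs\omega)\dd\mathbb P(\bs\omega)=f*\Phi_{2^{\bs k}}(\bs g).
\end{equation}
Infinite convolutions are a classical source of bump functions \cite[Section 1.3]{Ho}, and \eqref{eq:average} is an instance of Rota's dilation \cite{Rota}; compare \cite{SZL} for compact abelian groups.

Define the martingale maximal function and the conditional square function by
\[
\E^*f=\sup_{\bs k\in\mathbb Z^n}|\E_{\bs k}f|,
\qquad
\mathcal Cf=\Bigl(\sum_{\bs k\in\mathbb Z^n}\E_{\bs k+\bs1}|\Delta_{\bs k}f|^2\Bigr)^{1/2}.
\]
Doob's inequality, which holds on $\sigma$-finite spaces \cite[Section 3.2]{HNVW}, may be applied in each variable in turn, and yields
\begin{equation}\label{eq:Doob}
\|\E^*F\|_2\leq2^n\|F\|_2\qquad\forall F\in\Leb^2(\bs X).
\end{equation}

\subsection{Reduction to two propositions}
We shall prove the following.

\begin{proposition}\label{prop:mart}
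For all $f\in\Leb^2(\bs G)$,
\[
\|\mathcal D_\Phi f\|_{\Leb^1(\bs G)}\lesssim\|\mathcal Cf\|_{\Leb^1(\bs X)}\lesssim\|\mathcal N_{\varphi,5}f\|_{\Leb^1(\bs G)}.
\]
\end{proposition}

\begin{proposition}\label{prop:kernel}
Let $\zeta$ and $\psi$ be product molecules, with $\int\psi\neq0$, and let $\beta\geq0$.
For all $f\in\Leb^2(\bs G)$,
\[
\|\mathcal N_{\zeta,\beta}f\|_1\lesssim\|\mathcal D_\psi f\|_1 .
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:max}]
The two propositions give
\[
\|\mathcal N_{\psi,\beta}f\|_1\lesssim\|\mathcal D_\Phi f\|_1\lesssim\|\mathcal Cf\|_1\lesssim\|\mathcal N_{\varphi,5}f\|_1\lesssim\|\mathcal D_\psi f\|_1\leq\|\mathcal N_{\psi,\beta}f\|_1
\]
for all $f\in\Leb^2(\bs G)$, whatever the number of factors.
It remains to compare $\mathcal C$ with $\mathcal S$.

On a single group, let $Y=\mathbb Z\times G$, with the measure $b_{2^k}(h)\dd h$ on $\{k\}\times G$, and set
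\[
Tf(g,\omega;k,h)=f*\varphi_{2^k}(gy_{k+1}h^{-1})-f*\varphi_{2^{k+1}}(gy_{k+1}).
\]
Putting $h=\xi_k$ gives $\Delta_kf$, and $\E_{k+1}$ integrates out $\xi_k$ with $gy_{k+1}$ fixed.
Hence $\mathcal Cf=\|Tf\|_{\Leb^2(Y)}$ pointwise on $X$, and $\|Tf\|_2^2=\sum_k\|\Delta_kf\|_2^2\leq\|f\|_2^2$.
In the same way, on the product,
\[
\mathcal Cf=\|(T_1\otimes\dots\otimes T_n)f\|_{\Leb^2(\bs Y)}.
\]
Our chain of inequalities, with one factor and $\psi=p$, combines with Theorem \ref{thm:one} to show that $T_i\approx U_i$.
By Lemma \ref{lem:tensor}, $\|\mathcal Cf\|_1\eqsim\|\mathcal Sf\|_1$ for all $f\in\Leb^2(\bs G)$.
Thus $\|\mathcal Sf\|_1\eqsim\|\mathcal N_{\psi,\beta}f\|_1$ on $\Leb^2(\bs G)$, and Lemma \ref{lem:moll} extends this to $\Leb^1(\bs G)$.
\end{proof}

Both halves of Proposition \ref{prop:mart} end with the same step.
Since $\int_0^\infty\lambda^{-2}\min(a,\lambda)^2\dd\lambda=2a$ when $a\geq0$, nonnegative functions $u$ and $u'$, on possibly different spaces, satisfy $\|u\|_1\lesssim\|u'\|_1$ provided that
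\begin{equation}\label{eq:dist}
\lambda^2\,|\{u>\lambda\}|\lesssim\int\min(u',\lambda)^2\qquad\forall\lambda>0 .
\end{equation}
We may suppose that $f$ is real-valued, and that $u'$ is integrable.

\subsection{Part 1 of the proof of Proposition \ref{prop:mart}}
By \eqref{eq:average}, $\|\mathcal D_\Phi f\|_1\leq\|\E^*f\|_1$.
So the first inequality will follow from \eqref{eq:dist} with $u=\E^*f$ and $u'=\mathcal Cf$.
We use a selection argument familiar from product atomic decompositions; compare \cite[Section 1.4.3]{LLWW}.

Put
\[
O=\{\mathcal Cf>\lambda\},\qquad
A_{\bs k}=\{\E_{\bs k+\bs1}\chi_O\leq\tfrac12\},\qquad
F=\sum_{\bs k}\chi_{A_{\bs k}}\Delta_{\bs k}f .
\]
Multiplication by $\chi_{A_{\bs k}}$ commutes with $\E_{\bs k+\bs1}$ and $\Delta_{\bs k}$, so the $\bs k$th summand lies in the range of $\Delta_{\bs k}$.
As $\chi_{A_{\bs k}}\leq2\E_{\bs k+\bs1}\chi_{O^c}$, orthogonality gives
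\[
\|F\|_2^2=\sum_{\bs k}\int\chi_{A_{\bs k}}\,\E_{\bs k+\bs1}|\Delta_{\bs k}f|^2
\leq2\int_{O^c}(\mathcal Cf)^2 .
\]
Next, $\|\E_{\bs k}f\|_2=\|f*\varphi_{2^{\bs k}}\|_2$ tends to $0$ as any $k_i\to\infty$.
Hence, in $\Leb^2(\bs X)$,
\[
\E_{\bs j}f=\sum_{\bs k\geq\bs j}\Delta_{\bs k}f
\qquad\text{and}\qquad
\E_{\bs j}F=\sum_{\bs k\geq\bs j}\chi_{A_{\bs k}}\Delta_{\bs k}f .
\]
Thus $\E^*f=\E^*F$ almost everywhere on $\bigcap_{\bs k}A_{\bs k}=\{\E^*\chi_O\leq\frac12\}$.
By Chebyshev's inequality and \eqref{eq:Doob},
\[
\lambda^2|\{\E^*f>\lambda\}|\leq4\lambda^2\|\E^*\chi_O\|_2^2+\|\E^*F\|_2^2
\lesssim\lambda^2|O|+\int_{O^c}(\mathcal Cf)^2,
\]
which is \eqref{eq:dist}.

\subsection{Part 2 of the proof of Proposition \ref{prop:mart}}
Here we work on a single group, and prove a version of Rey's inequality \cite[Theorem A]{Rey}; see also \cite[Lemma 2.1]{LLWW}.
Fix $K\in\mathbb Z$, and let $J$ consist of the integers $k\geq K$ and one extra symbol $\bullet$.
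Put
\[
\Sigma_k=\E_k+\E_{k+1}\qquad\text{and}\qquad\Sigma_\bullet=\Delta_\bullet=\E_K .
\]

\begin{lemma}\label{lem:Rey}
For real-valued $F\in\Leb^2(X)$ and $V\in\Leb^\infty(X)$,
\[
\sum_{k\geq K}\|\Delta_kF\cdot\E_{k+1}V\|_2^2\leq4\sum_{k\in J}\|\Sigma_kF\cdot\Delta_kV\|_2^2 .
\]
\end{lemma}

\begin{proof}
Write $F_k=\E_kF$ and $V_k=\E_kV$, and put $P_k=\Delta_kF\cdot V_{k+1}$ and $P_k'=\Sigma_kF\cdot\Delta_kV$.
Since $\E_{k+1}$ annihilates $\Delta_kF$ and $\Delta_kV$,
\begin{gather*}
\int F_k^2V_{k+1}^2=\int F_{k+1}^2V_{k+1}^2+\int P_k^2,\\
\int F_k^2V_{k+1}\Delta_kV=\int(F_k^2-F_{k+1}^2)V_{k+1}\Delta_kV=\int P_kP_k' .
\end{gather*}
Multiply the inequality $V_k^2\geq V_{k+1}^2+2V_{k+1}\Delta_kV$ by $F_k^2$ and integrate, to get
\[
\|F_kV_k\|_2^2-\|F_{k+1}V_{k+1}\|_2^2\geq\int(P_k^2+2P_kP_k')\geq\tfrac12\|P_k\|_2^2-2\|P_k'\|_2^2 .
\]
Summing over $k$ gives $\sum_{k\geq K}\|P_k\|_2^2\leq2\|F_KV_K\|_2^2+4\sum_{k\geq K}\|P_k'\|_2^2$.
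\end{proof}

\subsection{Part 3 of the proof of Proposition \ref{prop:mart}}
We return to the product, abbreviate $\mathcal N_{\varphi,5}$ to $\mathcal N$, and prove \eqref{eq:dist} with $u=\mathcal Cf$ and $u'=\mathcal Nf$.
Let $L=\{\mathcal Nf\leq\lambda\}\subseteq\bs G$ and $v=\chi_L$, and write $\bs K=(K,\dots,K)$.
Applying Lemma \ref{lem:Rey} in each variable in turn, with the others fixed, we obtain
\begin{equation}\label{eq:iterated}
\sum_{\bs k\geq\bs K}\|\Delta_{\bs k}f\cdot\E_{\bs k+\bs1}v\|_2^2
\leq4^n\sum_{\bs k\in J^n}\|\Sigma_{\bs k}f\cdot\Delta_{\bs k}v\|_2^2 .
\end{equation}
By \eqref{eq:walk}, $|\E_{\bs K}f|\leq\mathcal Nf$.
So the term on the right in which every $k_i$ is $\bullet$ is controlled by
\[
\int(\E_{\bs K}f)^2(\E_{\bs K}v)^2\leq\int(\E_{\bs K}f)^2\,\E_{\bs K}v=\int(\E_{\bs K}f)^2v\leq\int_L(\mathcal Nf)^2 .
\]

For the other terms we argue as in \cite[Section 1.4.1]{LLWW}, and show that
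\begin{equation}\label{eq:local}
|\Sigma_{\bs k}f|\leq2^n\lambda\qquad\text{wherever }\Delta_{\bs k}v\neq0 .
\end{equation}
Let $\bs l$ be $\bs k$ with each $\bullet$ replaced by $K$.
Both $\Sigma_{\bs k}$ and $\Delta_{\bs k}$ are sums of at most $2^n$ operators $\pm\E_{\bs j}$, where $\bs l\leq\bs j\leq\bs l+\bs1$.
If $\Delta_{\bs k}v(\bs g,\bs\omega)\neq0$, then $v*\varphi_{2^{\bs j}}(\bs g\bs y_{\bs j})\neq0$ for one such $\bs j$, so there is $\bs z\in L$ with $\rho_i(z_i,g_i)\leq4\cdot2^{l_i}$ for all $i$.
Then, for \emph{every} such $\bs j$, the $i$th coordinate of $\bs g\bs y_{\bs j}$ is within $5\cdot2^{j_i}$ of $z_i$, whence $|\E_{\bs j}f(\bs g,\bs\omega)|\leq\mathcal Nf(\bs z)\leq\lambda$.
This proves \eqref{eq:local}.

If some $k_i$ is an integer, then $\Delta_{\bs k}$ annihilates constants, so $\Delta_{\bs k}v=-\Delta_{\bs k}\chi_{L^c}$.
Moreover, $\sum_{k\in J}\|\Delta_kF\|_2^2\leq2\|F\|_2^2$ on each factor, so $\sum_{\bs k\in J^n}\|\Delta_{\bs k}\chi_{L^c}\|_2^2\leq2^n|L^c|$.
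We insert these estimates in \eqref{eq:iterated} and let $K\to-\infty$:
\begin{equation}\label{eq:energy}
\sum_{\bs k\in\mathbb Z^n}\|\Delta_{\bs k}f\cdot\E_{\bs k+\bs1}v\|_2^2
\lesssim\int_L(\mathcal Nf)^2+\lambda^2|L^c|=\int_{\bs G}\min(\mathcal Nf,\lambda)^2 .
\end{equation}

Finally, let $W=\{\E^*\chi_{L^c}>\frac12\}\subseteq\bs X$.
By \eqref{eq:Doob}, $|W|\lesssim|L^c|$.
Outside $W$, all the functions $\E_{\bs k+\bs1}v$ are at least $\frac12$, so
\[
\int_{W^c}(\mathcal Cf)^2\leq4\sum_{\bs k}\int(\E_{\bs k+\bs1}v)^2\,\E_{\bs k+\bs1}|\Delta_{\bs k}f|^2
=4\sum_{\bs k}\|\Delta_{\bs k}f\cdot\E_{\bs k+\bs1}v\|_2^2 .
\]
Since $\lambda^2|\{\mathcal Cf>\lambda\}|\leq\lambda^2|W|+\int_{W^c}(\mathcal Cf)^2$, the estimate \eqref{eq:energy} yields \eqref{eq:dist}.
Proposition \ref{prop:mart} is proved.
\qed

\subsection{A reproducing formula}
We work on a single group, with $\varepsilon$, $w$ and $\mathsf F$ as in Section \ref{ssec:mol}.
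The idea of expanding one kernel in dilates of another by successive approximation goes back to A.~Uchiyama \cite{U}.

\begin{lemma}\label{lem:series}
Let $\psi$ be a multiple of an element of $\mathsf F$, with $\int\psi=1$.
There is a negative integer power $r$ of $2$ such that every $\zeta\in\mathsf F$ has an expansion, convergent in $\Leb^1(G)$,
\[
\zeta=\sum_{k=1}^\infty\psi_{r^k}*\zeta^{(k-1)},
\qquad\text{where}\qquad
|\zeta^{(k)}|\leq r^{k\varepsilon/6}w .
\]
\end{lemma}

\begin{proof}
First we check that
\begin{equation}\label{eq:approx}
|\zeta-\psi_s*\zeta|\lesssim s^{\varepsilon/2}w\qquad\forall\zeta\in\mathsf F\quad\forall s\in(0,1].
\end{equation}
The difference at $g$ is $\int\psi_s(h)(\zeta(g)-\zeta(h^{-1}g))\dd h$.
The region where $\rho(h)\leq1$ contributes at most $w(g)\int|\psi_s|\rho^{\varepsilon/2}\lesssim s^{\varepsilon/2}w(g)$.
Elsewhere $|\psi_s(h)|\lesssim s^\varepsilon w(h)$, and by \eqref{eq:ww} the contribution is at most a multiple of $s^\varepsilon w(g)$.

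Write $\gamma=r^{\varepsilon/6}$.
Define $\zeta^{(0)}=\zeta$ and $\zeta^{(k)}=\zeta^{(k-1)}-\psi_{r^k}*\zeta^{(k-1)}$, so that
\[
\zeta^{(k-1)}=\zeta-\sum_{j=1}^{k-1}\psi_{r^j}*\zeta^{(j-1)}.
\]
It suffices to prove by induction that $|\zeta^{(k)}|\leq\gamma^kw$; this holds when $k=0$.
Substituting the last formula in the definition of $\zeta^{(k)}$, we get
\[
\zeta^{(k)}=(\zeta-\psi_{r^k}*\zeta)-\sum_{j=1}^{k-1}(\psi-\psi_{r^{k-j}}*\psi)_{r^j}*\zeta^{(j-1)}.
\]
Now use \eqref{eq:approx} for both $\zeta$ and $\psi$, the inductive hypothesis, and \eqref{eq:ww}.
With $C$ independent of $r$, $k$ and $\zeta$,
\[
|\zeta^{(k)}|\leq C\Bigl(\gamma^{3k}+\sum_{j=1}^{k-1}\gamma^{3(k-j)+j-1}\Bigr)w
\leq\frac{C\gamma}{1-\gamma}\,\gamma^kw .
\]
The induction closes if $r$ is so small that $C\gamma\leq1-\gamma$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:kernel}}
By Lemma \ref{lem:moll}, we may assume that $f$ is bounded, and we normalise each $\psi^{[i]}$ to have integral $1$.

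Consider a single group first.
By Lemma \ref{lem:left}, we may choose $\varepsilon$ so that $\psi$ and $\zeta$ are multiples of elements of $\mathsf F$.
Put $a=Q+\varepsilon$, and take any $\theta\in(0,1)$ such that $a(1-\theta)<\varepsilon/6$; then $a\theta>Q$.
We claim that, at every point $g$,
\begin{equation}\label{eq:pointwise}
\mathcal N_{\zeta,\beta}f(g)^\theta\lesssim\mathcal M\bigl((\mathcal D_\psi f)^\theta\bigr)(g).
\end{equation}
We use the absorption method of Str\"omberg and Torchinsky \cite{ST}.
Fix $g$, and let
\[
\Lambda=\sup\bigl\{|f*\phi_t(h)|\,(1+\rho(g,h)/t)^{-a}:\phi\in\mathsf F,\ h\in G,\ t\in2^{\mathbb Z}\bigr\},
\]
which is finite because $f$ is bounded.
The dilates $\zeta_s$ with $1\leq s\leq2$ lie in a fixed multiple of $\mathsf F$, so $\mathcal N_{\zeta,\beta}f(g)\lesssim\Lambda$.

By the triangle inequality, $w_t(x^{-1}h)\leq(1+\rho(g,h)/t)^aw_t(x^{-1}g)$.
Expanding $\phi$ by Lemma \ref{lem:series}, we therefore find that
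\[
\Lambda\lesssim\sup_{t\in2^{\mathbb Z}}\sum_{k=1}^\infty r^{k\varepsilon/6}\int_G|f*\psi_{r^kt}(x)|\,w_t(x^{-1}g)\dd x .
\]
Since $r^kt\in2^{\mathbb Z}$, we have the two bounds
\[
|f*\psi_{r^kt}(x)|\leq\mathcal D_\psi f(x)
\qquad\text{and}\qquad
|f*\psi_{r^kt}(x)|\lesssim\Lambda\,r^{-ka}(1+\rho(g,x)/t)^a .
\]
Raising the first to the power $\theta$ and the second to the power $1-\theta$, we deduce that
\[
\Lambda\lesssim\Lambda^{1-\theta}\sum_{k=1}^\infty r^{k(\varepsilon/6-a(1-\theta))}
\sup_{t>0}\int_G\frac{\mathcal D_\psi f(x)^\theta\dd x}{t^Q(1+\rho(g,x)/t)^{a\theta}}
\lesssim\Lambda^{1-\theta}\,\mathcal M\bigl((\mathcal D_\psi f)^\theta\bigr)(g).
\]
As $\Lambda$ is finite, \eqref{eq:pointwise} follows.

On the product, choose one $\theta$ that suits all the factors.
Because \eqref{eq:pointwise} holds everywhere and $\mathcal M$ preserves order, we may apply it in the first variable, with the other points and scales fixed, then in the second variable inside $\mathcal M_1$, and so on.
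The result is
\[
(\mathcal N_{\zeta,\beta}f)^\theta\lesssim\mathcal M_1\cdots\mathcal M_n\bigl((\mathcal D_\psi f)^\theta\bigr).
\]
Each $\mathcal M_i$ is bounded on $\Leb^{1/\theta}(\bs G)$, and the proposition follows.
\qed

\section{Concluding remarks}

The last pointwise inequality is uniform when the $\zeta^{[i]}$ satisfy \eqref{eq:mol} with a fixed exponent and fixed constants.
Hence the grand maximal function of \cite{CFLY} also characterises $\Har^1(\bs G)$.
Likewise, the heat kernel has no special role: by Lemma \ref{lem:tensor}, we may replace $U_i$ by any $\Leb^2$-bounded area or square function that characterises $\Har^1(G_i)$.

The brevity of the argument has a price.
We need the group structure, and we compare the area function with the maximal function only in norm, whereas \cite{LLWW} obtains distribution inequalities on general spaces of homogeneous type.
Also, as in \cite{CFLY}, Theorem \ref{thm:Riesz} rests on the one-parameter theorem of Christ and Geller, of which we offer no new proof.

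\end{document}
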